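\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title{On the subsequence sums of long zero-sum free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian $p$-group and let $T$ be a zero-sum free sequence over $G$ of length $\dd(G)-j$. The nonzero elements that are not subsequence sums of $T$ are zeros of a polynomial function of degree at most $j$ which does not vanish at $0$. For $j=1$, this is the reason why $\nu(G)=\dd(G)-1$. We prove the converse for every $j$: each set of such zeros in a $p$-group $H$ is precisely the set of non-sums in $H$ of a zero-sum free sequence of length $\dd(G)-j$ over a $p$-group $G\supseteq H$. This characterizes the subsequences of zero-sum free sequences of maximal length over $p$-groups. We also solve the corresponding problem within the groups $C_n^r$, for every $n\ge3$, and we show that recognizing the zero-sum free sequences of length $r(n-1)$ over $C_n^r$ is coNP-complete.
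\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a finite abelian group, let $G^{\bullet}=G\setminus\{0\}$, and let $\dd(G)$ be the largest length of a zero-sum free sequence over $G$. The inverse problem for the Davenport constant asks what the zero-sum free sequences $T$ of length equal or close to $\dd(G)$ look like, and what their sets $\Sigma(T)$ of subsequence sums look like. The sequences of maximal length are known for groups of rank at most two (see \cite[Chapter 4]{GGZ}). For $p$-groups the value of $\dd(G)$ has been known since 1969 (\cite{Ol69}), but in higher rank no description of the extremal sequences has even been conjectured (see \cite[Section 3]{GY}).

The main general restriction comes from the group algebra. It shows that, if $G$ is a $p$-group and $|T|=\dd(G)-1$, then $G^{\bullet}\setminus\Sigma(T)$ lies in a proper coset of a subgroup. In terms of the invariant introduced by van Emde Boas \cite{Em69}, this says that $\nu(G)=\dd(G)-1$ (\cite[Theorem 5.5.9]{GHK}). Geroldinger and Yang \cite[Theorem 3.5]{GY} showed that the subgroup can be chosen of index $p$, and they derived restrictions on the terms of extremal sequences. For groups other than $p$-groups the coset property can fail (\cite{GWY}). The same argument works at every length: if $G$ is a $p$-group and $|T|=\dd(G)-j$, then
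\begin{equation}\label{necessary}
G^{\bullet}\setminus\Sigma(T)\subseteq P^{-1}(0)\quad\text{for some $P\colon G\to\F_p$ with $\deg P\le j$ and $P(0)\ne0$}.
\end{equation}
Here $P(g)$ is the number of representations of $g$ as a subsequence sum, counted with signs and modulo $p$. This number can vanish through cancellation although $g$ has many representations. So one would expect long zero-sum free sequences to obey many restrictions besides \eqref{necessary}.

Our main result states that, within the class of $p$-groups, there are none. Let $H$ be a $p$-group and $M\subseteq H^{\bullet}$. In Theorem \ref{main} we prove that
\begin{quote}
{\it $M=H^{\bullet}\setminus\Sigma(T)$ for a zero-sum free sequence $T$ of length $\dd(G)-j$ over some $p$-group $G\supseteq H$ if and only if a polynomial function on $H$ of degree at most $j$ vanishes on $M$ but not at $0$.}
\end{quote}
The case $j=1$ is an exact converse of the theorem of Geroldinger and Yang (Corollary \ref{nu}). For the inverse problem we obtain that a sequence $B$ occurs in a zero-sum free sequence of maximal length over some $p$-group if and only if a polynomial function of degree at most $|B|$ vanishes on $\Sigma(B)$ but not at $0$ (Corollary \ref{inverse}). This condition is a system of linear equations over $\F_p$.

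Section \ref{3} contains the construction, which turns a signed count that vanishes into the actual absence of representations. We apply it to $p$-groups in Section \ref{4}. In Section \ref{5} we fix $n\ge3$ and admit only groups of the form $C_n^r$. If $n$ is a prime power, then there are further restrictions, of $p$-adic nature, and we determine all of them (Theorem \ref{homocyclic} and Proposition \ref{quadric}). If $n$ is not a prime power, then every set occurs, at every distance from $r(n-1)$ (Theorem \ref{composite}). Finally, we show that recognizing zero-sum free sequences of length $r(n-1)$ over $C_n^r$ is coNP-complete (Theorem \ref{conp}).

The rank of $G$ is allowed to grow in all these results, and our construction makes it very large. We do not obtain a list of the extremal sequences over a fixed group such as $C_p^3$, and we do not determine $\dd(G)$ or $\nu(G)$ for groups of rank three.

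\section{Background on sequences and on group rings}\label{2}

For $a,b\in\Z$ we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$, and $\varphi$ denotes Euler's function. All groups are finite and abelian. A {\it sequence} $S=g_1\cdot\ldots\cdot g_\ell$ over a group $G$ is an element of the free abelian monoid $\mathcal F(G)$. It has length $|S|=\ell$ and sum $\sigma(S)=g_1+\ldots+g_\ell$, and we set
\[
\Sigma(S)=\Big\{\sum_{i\in I}g_i\colon\emptyset\ne I\subseteq[1,\ell]\Big\}\quad\text{and}\quad\Sigma^*(S)=\Sigma(S)\cup\{0\}.
\]
The sequence $S$ is {\it zero-sum free} if $0\notin\Sigma(S)$. Suppose that $G$ has a basis $(e_1,\ldots,e_s)$ whose elements have orders $1<n_1\mid\ldots\mid n_s$. We call $\prod_{i=1}^se_i^{n_i-1}$ a {\it basis sequence} of $G$. It is zero-sum free, every element of $G^{\bullet}$ is one of its subsequence sums, and its length is denoted by $\dd^*(G)$.

Let $R=\Z$ or $R=\F_p$. We identify an element $F=\sum_{g\in G}F(g)X^g$ of the group ring $R[G]$ with the function $F\colon G\to R$, and we set $\Pi(S)=\prod_{i=1}^{\ell}(1-X^{g_i})$. Thus
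\begin{equation}\label{count}
\Pi(S)(g)=\sum_{z\in\{0,1\}^{\ell},\ \sum z_ig_i=g}(-1)^{|z|},\quad\text{where}\quad|z|=z_1+\ldots+z_\ell .
\end{equation}
If $S$ is zero-sum free, then $\Pi(S)$ takes the value $1$ at $0$ and vanishes on $G^{\bullet}\setminus\Sigma(S)$. We write $I_G$ for the augmentation ideal of $\Z[G]$, and we put $I_G^m=\Z[G]$ for $m\le0$. For $m\ge0$, the additive group $I_G^m$ is generated by the elements $X^g\Pi(W)$ with $g\in G$ and $|W|=m$.

Multiplication by $X^{-g}-1$ is the difference operator $(\Delta_gF)(x)=F(x+g)-F(x)$. For $g_1,\ldots,g_N\in G$ and $y\in\{0,1\}^N$, Newton's formula reads
\begin{equation}\label{newton}
F\Big(\sum_{i=1}^Ny_ig_i\Big)=\sum_{I\subseteq[1,N]}\Big(\prod_{i\in I}\Delta_{g_i}F\Big)(0)\ \prod_{i\in I}y_i .
\end{equation}
A map $P\colon G\to\F_p$ is a {\it polynomial function of degree at most $j$} if all its differences of order $j+1$ vanish or, equivalently, if $\Pi(W)P=0$ whenever $|W|=j+1$. This property passes to restrictions to subgroups. For $G=\F_p^s$ we get the functions given by ordinary polynomials of degree at most $j$.

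\begin{lemma}[Olson]\label{olson}
Let $G$ be a $p$-group. Then $\dd(G)=\dd^*(G)$, and $\Pi(W)=0$ in $\F_p[G]$ for every $W\in\mathcal F(G)$ with $|W|>\dd(G)$.
\end{lemma}

\begin{proof}
See \cite{Ol69}, or \cite[Proposition 5.5.8 and Theorem 5.5.9]{GHK}.
\end{proof}

The coefficients of $(1-Y)^m$ in $\Z[C_n]=\Z[Y]/(Y^n-1)$ are the integers
\[
\gamma_n(m,c)=\sum_{i\equiv c\bmod n}(-1)^i\binom mi=\sum_{z\in\{0,1\}^m,\ |z|\equiv c\bmod n}(-1)^{|z|},\qquad c\in[0,n-1].
\]

\begin{lemma}\label{binomial}
Let $n\ge2$, let $m\in\N_0$, and let $q>1$ be a power of the prime $p$.
\begin{enumerate}
\item If a prime $\ell$ divides $\gamma_n(m,c)$ for all $c$, then $n$ is a power of $\ell$.
\item If $m=q-1+\varphi(q)$, then $p$ is an integral linear combination of the numbers $\gamma_q(m,c)$.
\item If $a\in\N$ and $m\ge q+(a-1)\varphi(q)$, then $p^a$ divides $\gamma_q(m,c)$ for all $c$.
\end{enumerate}
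\end{lemma}

\begin{proof}
1. Otherwise some field of characteristic $\ell$ contains an $n$th root of unity $\zeta\ne1$, and we would get $(1-\zeta)^m=0$.

2. By Part 1, the greatest common divisor of these numbers is a power of $p$. Since $m<2q-1$, we have $\gamma_q(m,q-1)=\pm\binom m{q-1}$. The addition of $q-1$ and $\varphi(q)=(p-1)q/p$ in base $p$ produces exactly one carry. By Kummer's theorem, $p^2$ does not divide $\binom m{q-1}$.

3. This is Weisman's congruence \cite{We77}, which states that the exponent of $p$ in $\gamma_q(m,c)$ is at least $\lfloor(m-q/p)/\varphi(q)\rfloor$.
\end{proof}

\section{On systems of Boolean constraints}\label{3}

In this section we fix an integer $n\ge3$, and all congruences are taken modulo $n$. The goal is Proposition \ref{realize}, on which the constructions in Sections \ref{4} and \ref{5} are based.

\begin{definition}\label{system}
A {\it constraint} of {\it cost} $c\in[1,n-1]$ is a condition $L\not\equiv1,\ldots,c$, where $L$ is a linear form with integer coefficients and without constant term. A {\it system} consists of finitely many variables and finitely many constraints in these variables. Its cost is the sum of the costs of its constraints. A {\it solution} is an assignment of values in $\{0,1\}$ to the variables which satisfies all constraints. Note that the zero vector is always a solution.

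We say that a set $E\subseteq\{0,1\}^N\setminus\{0\}$ {\it can be excluded at cost $k$} if, for some $m\in\N_0$, there is a system of cost $k+m$ in variables $(x,z)\in\{0,1\}^N\times\{0,1\}^m$ with the following two properties.
\begin{itemize}
\item A vector $x$ extends to a solution $(x,z)$ if and only if $x\notin E$.
\item The only solution with $x=0$ is $(0,0)$.
\end{itemize}
\end{definition}

The first lemma translates systems into sequences. It uses the familiar device of a basis element whose multiplicity falls short of $n-1$.

\begin{lemma}\label{translate}
Let $H$ be a group, let $h_1,\ldots,h_N\in H$, and let $\pi(x)=\sum_{i=1}^Nx_ih_i$ for $x\in\{0,1\}^N$. If $E$ can be excluded at cost $k$, then there are $r\in\N_0$ and $T\in\mathcal F(H\oplus C_n^r)$ with
\[
|T|=r(n-1)+N-k\quad\text{and}\quad\Sigma^*(T)\cap H=\pi\big(\{0,1\}^N\setminus E\big).
\]
Moreover, $T$ is zero-sum free if and only if $\pi(x)\ne0$ for all nonzero $x\in\{0,1\}^N\setminus E$.
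\end{lemma}

\begin{proof}
We take a system as in Definition \ref{system}. Suppose that its constraints have linear forms $L_1,\ldots,L_r$ and costs $c_1,\ldots,c_r$, and let $(e_1,\ldots,e_r)$ be the standard basis of $C_n^r$. Let $T$ consist of the images of the $N+m$ unit vectors under the map
\[
(x,z)\longmapsto\pi(x)+\sum_{i=1}^rL_i(x,z)e_i ,
\]
together with $n-1-c_i$ copies of $e_i$ for each $i\in[1,r]$. Then $|T|=N+m+r(n-1)-(k+m)$.

A subsequence of $T$ is given by a vector $(x,z)$ and by multiplicities $t_i\in[0,n-1-c_i]$. Its sum lies in $H$ if and only if $L_i(x,z)+t_i\equiv0$ for all $i$, and then the sum equals $\pi(x)$. Such $t_i$ exist if and only if $(x,z)$ is a solution. If $x=0$, then $z=0$, whence all $t_i$ vanish and the subsequence is trivial. All assertions follow.
\end{proof}

An extension of a system by $m$ new variables and by new constraints of total cost $m$ is called {\it neutral} if every old solution extends to a new solution, and the zero solution extends only by zeros. A succession of neutral extensions is neutral. A {\it bit} of a system is an affine function of the variables, with integer coefficients, that takes values in $\{0,1\}$ on all solutions. It is a {\it linear bit} if its constant term is $0$. Bits remain bits under extensions.

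\begin{lemma}\label{and}
Let $c_1,\ldots,c_k$ be bits of a system, where $c_1$ is linear. Then there is a neutral extension with linear bits $w_1,\ldots,w_k$ such that, in every solution,
\[
(w_1,\ldots,w_k)\ne(0,\ldots,0)\quad\text{if and only if}\quad c_1=\ldots=c_k=1 .
\]
\end{lemma}

\begin{proof}
For $k=1$ we take $w_1=c_1$. Let $k=2$, and write $a=c_1$ and $b=c_2$. We introduce four unknowns $s,t,u,v\in\{0,1\}$ and the conditions
\begin{equation}\label{gate}
a+b+s+t\not\equiv1,2,\qquad a+b-s+u\not\equiv1,\qquad a+b-t+v\not\equiv1 .
\end{equation}
We distinguish three cases.
\begin{itemize}
\item[(i)] $a+b=0$. Then \eqref{gate} holds if and only if $s=t=0$ and $u=v=0$.
\item[(ii)] $a+b=1$. Since $3\not\equiv1,2$, we see that \eqref{gate} holds if and only if $s=t=1$ and $u=v=0$.
\item[(iii)] $a+b=2$. Then $(s,t,u,v)=(1,0,1,0)$ satisfies \eqref{gate}. The first condition always forces $s=1$ or $t=1$. If $s=1$, then $u=1$, and if $t=1$, then $v=1$.
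\end{itemize}
The constant term of $b$ is its value at the zero solution, so it is $0$ or $1$. If it is $0$, we take $s,t,u,v$ as the new variables. If it is $1$, we take $1-s,1-t,u,v$ as the new variables, and we write the first condition in the equivalent form $3-(a+b+s+t)\not\equiv1,2$. Either way, \eqref{gate} consists of three constraints of total cost four. By (i)--(iii), the extension is neutral and $(w_1,w_2)=(u,v)$ has the required property.

Now let $k\ge3$, and let $w_1',\ldots,w_{k-1}'$ be linear bits that belong to $c_1,\ldots,c_{k-1}$. We set $b_1=c_k$. For $i=1,\ldots,k-1$ in turn, we apply the case of two bits to $w_i'$ and $b_i$, obtain linear bits $u_i$ and $v_i$, and set $b_{i+1}=b_i-v_i$. This is a bit, because $v_i=1$ implies $b_i=1$. Thus $v_1+\ldots+v_{k-1}=b_1-b_k$ is a linear bit, and we define
\[
(w_1,\ldots,w_k)=(u_1,\ldots,u_{k-1},\,v_1+\ldots+v_{k-1}).
\]
If $c_k=0$, or if all $w_i'$ vanish, then all $u_i$ and $v_i$ vanish. Otherwise, let $i$ be minimal with $w_i'=1$. Then $b_i=c_k=1$, whence $w_i=1$ or $w_k=1$.
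\end{proof}

A {\it cell} in $\{0,1\}^N$ is a subset defined by finitely many conditions of the following two kinds:
\begin{itemize}
\item conditions $x_i=0$ or $x_i=1$, each of which has weight $1$;
\item congruences $L(x)\equiv c$, with an integral linear form $L$ and $c\in\Z$, each of which has weight $n-1$.
\end{itemize}
The cell has {\it degree at most $k$} if the weights add up to at most $k$. It is {\it pointed} if one of its conditions has the form $x_i=1$. For $k\in\N_0$, let $\mathcal P_k$ be the group of integer-valued functions on $\{0,1\}^N$ generated by the indicator functions $\one_Q$ of the cells $Q$ of degree at most $k$.

\begin{lemma}\label{disjoint}
A union of pairwise disjoint pointed cells of degree at most $k$ can be excluded at cost $k$.
\end{lemma}

\begin{proof}
We start with the variables $x_1,\ldots,x_N$ and no constraints. Let $Q$ be one of the cells, and let $x_i=1$ be one of its conditions. Without changing $Q$, we may replace each of its congruences $L(x)\equiv c$ by $L'(x)\equiv0$, where $L'(x)=L(x)-cx_i$. For every such congruence we add variables $t_1,\ldots,t_{n-1}$ and the constraint
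\[
L'(x)+t_1+\ldots+t_{n-1}\not\equiv1,\ldots,n-1 .
\]
This extension is neutral. In each of its solutions, $L'(x)\equiv0$ holds if and only if the $n-1$ bits $1-t_1,\ldots,1-t_{n-1}$ are all equal to $1$. The remaining conditions of $Q$ require a bit $x_l$ or $1-x_l$ to be $1$. After adding copies of the constant bit $1$, we have $k$ bits, the first one being $x_i$, which are all equal to $1$ if and only if $x\in Q$. Lemma \ref{and} yields linear bits $w_1^Q,\ldots,w_k^Q$ which are all equal to $0$ if and only if $x\notin Q$.

We do this for all cells $Q$, and then we add the $k$ constraints
\[
\sum_Qw_l^Q\not\equiv1,\qquad l\in[1,k].
\]
If $x$ lies in none of the cells, then all these sums are $0$. Otherwise $x$ lies in precisely one cell, and one of the sums is $1$.
\end{proof}

The next result replaces disjoint unions by integral linear combinations. Its proof follows the idea of absorption, by which integral solutions are turned into genuine ones in design theory (see \cite{Ke14}).

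\begin{proposition}\label{cancel}
Let $N\in\N$, let $k\in\N_0$, and let $f\colon\{0,1\}^N\to\Z$ lie in $\mathcal P_k$ and satisfy $f(0)=1$. Then every set $E$ on which $f$ vanishes can be excluded at cost $k$.
\end{proposition}

\begin{proof}
We write
\[
1-f=\sum_{i\in\Lambda^+\setminus\{o\}}\one_{Q_i}-\sum_{l\in\Lambda^-}\one_{Q_l}.
\]
Here $\Lambda^+$ and $\Lambda^-$ are disjoint finite index sets, $o\in\Lambda^+$ is a distinguished index, and each set occurring on the right is empty or a cell of degree at most $k$. By adding empty sets we arrange that $|\Lambda^+|=|\Lambda^-|+1$. We put $Q_o=\{0\}$ and $\Lambda(x)=\{i\in\Lambda^+\cup\Lambda^-\colon x\in Q_i\}$. For $x\in E\cup\{0\}$ we have $1-f(x)+\one_{Q_o}(x)=1$, whence
\begin{equation}\label{balance}
|\Lambda^+\setminus\Lambda(x)|=|\Lambda^-\setminus\Lambda(x)|\quad\text{for all }x\in E\cup\{0\}.
\end{equation}

Let $\Lambda=\Lambda^+\sqcup\Lambda^-\sqcup\{*\}$. We define a graph $\Gamma$ whose vertices are subsets of $\Lambda$. It has the vertices $v_i=\{i\}$ for $i\in\Lambda^+$ and $v_l=\{l,*\}$ for $l\in\Lambda^-$. For each pair $(i,l)\in\Lambda^+\times\Lambda^-$, it has two further vertices and three edges, which form the path
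\[
v_i,\quad\{i,l\},\quad\{i,l,*\},\quad v_l .
\]
The two ends of each edge differ in exactly one element of $\Lambda$.

Let $x\in E\cup\{0\}$. Then the graph obtained from $\Gamma$ by deleting the vertices $v_i$ with $i\in\Lambda(x)$ has a perfect matching $\mathcal M_x$. Indeed, by \eqref{balance} we may pair off $\Lambda^+\setminus\Lambda(x)$ with $\Lambda^-\setminus\Lambda(x)$. We take the two outer edges of the paths that belong to these pairs, and the middle edge of every other path.

We introduce $m=N|\Lambda|$ new variables $z=(z_\lambda)_{\lambda\in\Lambda}$, in blocks $z_\lambda\in\{0,1\}^N$. Let $\tau(z)$ be the symmetric difference of the sets $\{\lambda\in\Lambda\colon z_\lambda\ne0\}$ and $\{o\}$. Thus $\tau(z)=v_o$ if and only if $z=0$. We consider the following subsets of $\{0,1\}^{N+m}$:
\begin{itemize}
\item[(i)] $\{0,1\}^N\times\{z\}$, whenever $\tau(z)$ is not a vertex of $\Gamma$;
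\item[(ii)] $Q_i\times\{z\}$, whenever $\tau(z)=v_i$ with $i\in(\Lambda^+\cup\Lambda^-)\setminus\{o\}$ and $Q_i\ne\emptyset$;
\item[(iii)] $\{x\}\times\tau^{-1}(\{v,v'\})$, whenever $x\in E\cup\{0\}$ and $\{v,v'\}\in\mathcal M_x$.
\end{itemize}
These sets are pairwise disjoint, because $\mathcal M_x$ is a matching that avoids all $v_i$ with $x\in Q_i$. If $x\in E$, then they cover all points $(x,z)$. If $x=0$, then they cover all points $(0,z)$ except $(0,0)$. If $x\notin E\cup\{0\}$, then they do not cover $(x,0)$.

The sets in (i) and (ii) are cells of degree at most $k+m$, and they are pointed since $z\ne0$. Consider a set in (iii), and let $\lambda$ be the element in which $v$ and $v'$ differ. Membership in this set does not depend on $z_\lambda$. So the set is a disjoint union of cells in which the $N$ variables of $z_\lambda$ are free and the other $m$ variables are fixed. These cells have degree at most $m$, and they are pointed since they do not contain $(0,0)$.

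By Lemma \ref{disjoint}, the union of all sets in (i)--(iii) can be excluded at cost $k+m$. If we count $z$ among the auxiliary variables, then the same system excludes $E$ at cost $k$.
\end{proof}

\begin{proposition}\label{realize}
Let $H$ be a nontrivial group with basis sequence $g_1\cdot\ldots\cdot g_N$, let $\pi(y)=\sum_{i=1}^Ny_ig_i$, and let $M\subseteq H^{\bullet}$. Let $m\in\N_0$ and $j\in\Z$ with $j+m\ge0$. Suppose that $f\colon\{0,1\}^N\times\{0,1\}^m\to\Z$ lies in $\mathcal P_{j+m}$, and that the function
\[
\overline f(y)=\sum_{z\in\{0,1\}^m}(-1)^{|z|}f(y,z)
\]
satisfies $\overline f(0)=1$ and vanishes on $\pi^{-1}(M)$. Then there are $r\in\N_0$ and a zero-sum free sequence $T$ over $H\oplus C_n^r$ with
\[
|T|=\dd^*(H)+r(n-1)-j\quad\text{and}\quad H^{\bullet}\setminus\Sigma(T)=M .
\]
\end{proposition}

\begin{proof}
Substituting $z_i=1$ into the conditions of a cell gives the empty set or a cell of no larger degree. Therefore $\mathcal P_{j+m}$ is invariant under the operator
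\[
h\longmapsto h-h|_{z_i=1}=(1-z_i)\big(h|_{z_i=0}-h|_{z_i=1}\big).
\]
Applying these operators to $f$ for $i=1,\ldots,m$, we find that $\overline f(y)\prod_{i=1}^m(1-z_i)$ lies in $\mathcal P_{j+m}$. By Proposition \ref{cancel}, the set $E=\{(y,z)\colon z\ne0\text{ or }\pi(y)\in M\}$ can be excluded at cost $j+m$. We use Lemma \ref{translate}, assigning $g_i$ to the variable $y_i$ and $0$ to each $z_i$. Since $N=\dd^*(H)$, $\pi$ maps $\{0,1\}^N$ onto $H$, and $\pi^{-1}(0)=\{0\}$, the assertion follows.
\end{proof}

\section{On $p$-groups}\label{4}

\begin{theorem}\label{main}
Let $H$ be a nontrivial $p$-group, let $M\subseteq H^{\bullet}$, and let $j\in\N_0$. Let $q\ge3$ be a power of $p$ with $\varphi(q)\ge\dd(H)$. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] There are a $p$-group $G\supseteq H$ and a zero-sum free sequence $T$ over $G$ with $|T|\ge\dd(G)-j$ and $M\cap\Sigma(T)=\emptyset$.
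\item[(b)] There is a polynomial function $P\colon H\to\F_p$ of degree at most $j$ which vanishes on $M$ but not at $0$.
\item[(c)] There are $r\in\N_0$ and a zero-sum free sequence $T$ over $G=H\oplus C_q^r$ with $|T|=\dd(G)-j$ and $H^{\bullet}\setminus\Sigma(T)=M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b) This is the classical argument. By Lemma \ref{olson}, we have $\Pi(W)\Pi(T)=0$ in $\F_p[G]$ whenever $|W|=j+1$. So $\Pi(T)$ is a polynomial function of degree at most $j$, and by \eqref{count} its restriction to $H$ has the required properties.

(b) $\Longrightarrow$ (c) We may assume that $P(0)=1$. We use the notation of Proposition \ref{realize} with $n=q$, $N=\dd(H)$, and $m=q-1+\varphi(q)$. By \eqref{newton}, there is a multilinear polynomial $\widetilde P\in\Z[y_1,\ldots,y_N]$ of degree at most $j$ whose reduction modulo $p$ agrees with $P\circ\pi$ on $\{0,1\}^N$. Hence there is a function $R\colon\{0,1\}^N\to\Z$ such that $\widetilde P+pR$ takes the value $1$ at $0$ and vanishes on $\pi^{-1}(M)$.

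By Lemma \ref{binomial}.2, there are integers $\lambda_c$ with $\sum_{c=0}^{q-1}\lambda_c\gamma_q(m,c)=p$. We define
\[
f(y,z)=\widetilde P(y)\prod_{i=1}^m(1-z_i)+\sum_{a\in\{0,1\}^N}\ \sum_{c=0}^{q-1}R(a)\lambda_c\,\one_{Q(a,c)}(y,z),
\]
where $Q(a,c)$ is the cell given by $y=a$ and $|z|\equiv c\bmod q$. The first summand lies in $\mathcal P_{j+m}$, and $Q(a,c)$ has degree at most $N+q-1\le m$. Thus $f\in\mathcal P_{j+m}$, and we have $\overline f=\widetilde P+pR$. Proposition \ref{realize} yields a zero-sum free sequence $T$ over $G=H\oplus C_q^r$ with $H^{\bullet}\setminus\Sigma(T)=M$. By Lemma \ref{olson}, its length $\dd^*(H)+r(q-1)-j$ equals $\dd(G)-j$.

(c) $\Longrightarrow$ (a) This is clear.
\end{proof}

\begin{corollary}\label{nu}
Let $H$ be a nontrivial $p$-group and let $M\subseteq H^{\bullet}$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $M=H^{\bullet}\setminus\Sigma(T)$ for a zero-sum free sequence $T$ of length $\dd(G)-1$ over some $p$-group $G\supseteq H$.
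\item[(b)] $M\subseteq\alpha+K$ for a subgroup $K\subseteq H$ of index $p$ and some $\alpha\in H\setminus K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The polynomial functions of degree at most $1$ with value $1$ at $0$ are the functions $1-\lambda$, where $\lambda\colon H\to\F_p$ is a homomorphism. So this is the case $j=1$ of Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{inverse}
Let $H$ be a nontrivial $p$-group and let $B\in\mathcal F(H)$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $B$ is a subsequence of a zero-sum free sequence of length $\dd(G)$ over some $p$-group $G\supseteq H$.
\item[(b)] A polynomial function $H\to\F_p$ of degree at most $|B|$ vanishes on $\Sigma(B)$ but not at $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Either statement implies that $B$ is zero-sum free, so we may assume this. Then a sequence $BT$ is zero-sum free if and only if $T$ is zero-sum free and $\Sigma(T)$ is disjoint from $M=-\Sigma(B)$. The substitution $x\mapsto-x$ preserves degrees, whence the claim follows from Theorem \ref{main} with $j=|B|$.
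\end{proof}

If $B=g$ has length one, then (b) says that $g\notin pH$, which is the restriction found in \cite[Proposition 3.2]{GY}. Already for three terms, the criterion shows that the structure known from rank two is not inherited by rank two subgroups of larger groups.

\begin{example}\label{triple}
Let $p$ be odd and let $B=abc$, where $a,b,c\in C_p^2$ are pairwise linearly independent and $\sigma=a+b+c\ne0$. There are a symmetric bilinear form $\beta$ with $\beta(a,b)=\beta(a,c)=\beta(b,c)=1$ and a linear form $\lambda$ with $\lambda(\sigma)=1$. The cubic
\[
P(x)=\Big(1+\tfrac12\beta(x,x-\sigma)\Big)\big(1-\lambda(x)\big)
\]
vanishes on $\Sigma(B)$, and $P(0)=1$. So $B$ occurs in a zero-sum free sequence of maximal length over some $p$-group. Over $C_p^2$ itself, the terms of such a sequence lie in a set of the form $\{g\}\cup(h+\langle g\rangle)$ (\cite[Chapter 4]{GGZ}). For $p\ge5$ and a basis $(e_1,e_2)$, no set of this form contains $e_1$, $e_2$, and $2e_1+2e_2$.
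\end{example}

\section{On groups of the form $C_n^r$}\label{5}

In Theorem \ref{main} the exponent of $G$ may be larger than that of $H$. Now we keep the exponent fixed. Over $C_2^r$ every set $\Sigma^*(T)$ is a subgroup, so we only consider exponents $n\ge3$.

We start with a power $q\ge3$ of a prime $p$. For a group $H$ and $D\in\Z$, we define the ideal
\[
J_D(H)=\sum_{a\ge0}p^aI_H^{\,D-a\varphi(q)}\subseteq\Z[H].
\]
In other words, the elements of $I_H$ get weight $1$ and the prime $p$ gets weight $\varphi(q)$.

\begin{lemma}\label{restrict}
Let $H$ be a group and let $D\in\Z$.
\begin{enumerate}
\item For every $r\in\N_0$, restriction to $H$ maps $J_{D+r(q-1)}(H\oplus C_q^r)$ into $J_D(H)$.
\item Let $D\ge0$, let $t=\lceil D/\varphi(q)\rceil$, and let $G=H\oplus C_q^t$. Then every element of $J_D(H)$ is the restriction of an element of $I_G^{\,D+t(q-1)}$.
\end{enumerate}
\end{lemma}

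\begin{proof}
1. It suffices to treat $r=1$. Let $Y\in\Z[C_q]$ correspond to a generator of $C_q$. The additive group $J_{D+q-1}(H\oplus C_q)$ is generated by the elements
\[
p^aF\,Y^b(1-Y)^m\quad\text{with}\quad a,b,m\in\N_0\quad\text{and}\quad F\in I_H^{\,D+q-1-a\varphi(q)-m}.
\]
The restriction of such an element is $p^a\gamma_q(m,c)F$, where $c\equiv-b\bmod q$. Let $a'\in\N_0$ be minimal with $m\le q-1+a'\varphi(q)$. By Lemma \ref{binomial}.3, $p^{a'}$ divides $\gamma_q(m,c)$. So the restriction lies in $p^{a+a'}I_H^{\,D-(a+a')\varphi(q)}$.

2. The ideal $J_D(H)$ is the sum of the terms with $a\in[0,t]$. Thus it suffices to consider $p^aF$ with $a\in[0,t]$ and $F\in I_H^{\,D-a\varphi(q)}$. By Lemma \ref{binomial}.2, some multiple $U(Y)$ of $(1-Y)^{q-1+\varphi(q)}$ in $\Z[C_q]$ has constant term $p$, while $(1-Y)^{q-1}$ has constant term $1$. If $Y_1,\ldots,Y_t$ correspond to a basis of $C_q^t$, then
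\[
F\,\prod_{i=1}^aU(Y_i)\prod_{i=a+1}^t(1-Y_i)^{q-1}
\]
lies in $I_G^{\,D+t(q-1)}$ and restricts to $p^aF$.
\end{proof}

\begin{theorem}\label{homocyclic}
Let $q\ge3$ be a prime power, let $H=C_q^s$ with $s\in\N$, let $M\subseteq H^{\bullet}$, and let $j\in[0,\dd(H)]$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There are $r\in\N_0$ and a zero-sum free sequence $T$ over $G=H\oplus C_q^r$ with $|T|=\dd(G)-j$ and $H^{\bullet}\setminus\Sigma(T)=M$.
\item[(b)] Some $F\in J_{\dd(H)-j}(H)$ vanishes on $M$ and satisfies $F(0)=1$.
\end{enumerate}
In particular, a zero-sum free sequence $B\in\mathcal F(H)$ is a subsequence of a zero-sum free sequence of maximal length over some group $H\oplus C_q^r$ if and only if (b) holds for $j=|B|$ and $M=-\Sigma(B)$.
\end{theorem}

\begin{proof}
We set $D=\dd(H)-j=s(q-1)-j$.

(a) $\Longrightarrow$ (b) The element $\Pi(T)\in\Z[G]$ lies in $I_G^{\,D+r(q-1)}$. By Lemma \ref{restrict}.1 and \eqref{count}, its restriction to $H$ has the required properties.

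(b) $\Longrightarrow$ (a) Let $t$ be as in Lemma \ref{restrict}.2 and let $m=D+t(q-1)$. Then $F$ is the restriction of a finite sum $\sum_ia_iX^{h_i}\Pi(W_i)$, where $a_i\in\Z$, $h_i\in H\oplus C_q^t$, and $W_i=w_{i,1}\cdot\ldots\cdot w_{i,m}\in\mathcal F(H\oplus C_q^t)$. With $\pi$ as in Proposition \ref{realize}, we put
\[
Q_i=\Big\{(y,z)\colon\pi(y)=h_i+\sum_{l=1}^mz_lw_{i,l}\Big\}.
\]
This set is defined by $s+t$ congruences modulo $q$, so it is a cell of degree at most $(s+t)(q-1)=j+m$. By \eqref{count}, the function $f=\sum_ia_i\one_{Q_i}$ satisfies $\overline f=F\circ\pi$. Thus (a) follows from Proposition \ref{realize}.

The last statement follows as in the proof of Corollary \ref{inverse}.
\end{proof}

The next result shows that the condition in Theorem \ref{homocyclic} is strictly stronger than the one in Theorem \ref{main}. So the exponent of $G$ cannot be kept fixed in Theorem \ref{main}.

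\begin{proposition}\label{quadric}
Let $p$ be odd, let $H=\F_p^{2p-1}\oplus\F_p^{2p-1}$, and let $M=\{(x,y)\in H\colon\langle x,y\rangle=1\}$, where $\langle x,y\rangle=\sum_ix_iy_i$. A zero-sum free sequence $T$ with $|T|=\dd(G)-2$ and $M\cap\Sigma(T)=\emptyset$ exists over some $p$-group $G\supseteq H$, but over no elementary $p$-group $G\supseteq H$.
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{main}. Assume that the second claim is false. By Theorem \ref{homocyclic}, some $F\in J_{\dd(H)-2}(H)$ vanishes on $M$ and has $F(0)=1$. The differences of $F$ of order $e\ge3$, and their translates, lie in $J_{\dd(H)+e-2}(H)$. We restrict them to the trivial subgroup. Lemma \ref{restrict}.1 shows that all their values are divisible by $p^{\lceil(e-2)/(p-1)\rceil}$. So they are divisible by $p$ for $e\ge3$, and by $p^2$ for $e\ge p+2$.

Modulo $p$ we may therefore write $F=1-\langle x,y\rangle+L+Q$, with a linear form $L$ and a quadratic form $Q$. Since $M=-M$, both $L$ and $Q$ vanish on $M$. Since $M$ generates $H$, we get $L=0$. Let $Q=Q_1(x)+\beta(x,y)+Q_2(y)$ with $\beta$ bilinear. For each $y\ne0$, the function $Q(\cdot,y)$ vanishes on the affine hyperplane $\langle x,y\rangle=1$, whence $Q_1$ vanishes on the hyperplane $\langle x,y\rangle=0$. This gives $Q_1=0$, and $Q_2=0$ by symmetry. Now the linear form $\beta(\cdot,y)$ vanishes on an affine hyperplane not containing $0$, and thus $\beta=0$.

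We restrict $F$ to the points $(x,y)\in\{0,1\}^{4p-2}$, and we regard $k=\sum_ix_iy_i$ as an integer in $[0,2p-1]$. By \eqref{newton} and the above, we have $F=1-k+pR$, where $R$ is a multilinear integral polynomial whose reduction modulo $p$ has degree at most $p+1$. Since $F$ vanishes for $k\in\{1,p+1\}$, we have $R=0$ for $k=1$ and $R=1$ for $k=p+1$. So, modulo $p$, the polynomial $R\cdot(1-(k-1)^{p-1})$ is the indicator function of the condition $k=p+1$. Its degree is at most $3p-1<4p-2$, which implies
\[
\sum_{(x,y)\colon k=p+1}(-1)^{|x|+|y|}\equiv0\bmod p .
\]
But $\sum_{(x,y)}(-1)^{|x|+|y|}Z^k=(Z-1)^{2p-1}$, so the left side equals $\pm\binom{2p-1}{p+1}$. This number is not divisible by $p$, a contradiction.
\end{proof}

If $n$ is not a prime power, then no restriction is left. For $j<0$ the following theorem implies that $\dd(C_n^r)>\dd^*(C_n^r)$ for large $r$. That this inequality can occur was first shown by Gao, Geroldinger, Wang, and Zeng \cite{GGWZ}. The point here is that the set of non-sums can be prescribed.

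\begin{theorem}\label{composite}
Suppose that $n>1$ is not a prime power. Let $H=C_n^s$ with $s\in\N$, let $M\subseteq H^{\bullet}$, and let $j\in\Z$. Then there are $r\in\N_0$ and a zero-sum free sequence $T$ over $G=H\oplus C_n^r$ with $|T|=\dd^*(G)-j$ and $H^{\bullet}\setminus\Sigma(T)=M$.
\end{theorem}

\begin{proof}
We choose $m\in\N$ with $j+m\ge\dd^*(H)+n-1$. By Lemma \ref{binomial}.1, there are integers $\lambda_c$ with $\sum_c\lambda_c\gamma_n(m,c)=1$. Let $Q_c$ be the cell given by $y=0$ and $|z|\equiv c\bmod n$. Then $f=\sum_c\lambda_c\one_{Q_c}$ lies in $\mathcal P_{j+m}$, and $\overline f=\one_{\{0\}}$. So Proposition \ref{realize} applies to every $M$.
\end{proof}

We close with the problem of recognizing a whole extremal sequence.

\begin{theorem}\label{conp}
For every fixed $n\ge3$, the following problem is coNP-complete: given $r\in\N$ and a sequence $T$ of length $r(n-1)$ over $C_n^r$, decide whether $T$ is zero-sum free.
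\end{theorem}

\begin{proof}
A nontrivial zero-sum subsequence certifies a negative answer, so the problem lies in coNP. By \cite{Sc78}, the following problem is NP-complete: given three-element sets $A_1,\ldots,A_s\subseteq[1,\ell]$, decide whether some $x\in\{0,1\}^{\ell}$ satisfies $L_i(x):=\sum_{a\in A_i}x_a=1$ for all $i\in[1,s]$. Since $n\ge3$, the equation $L_i(x)=1$ is equivalent to $L_i(x)\equiv1\bmod n$. We set $N=\ell+s(n-1)+1$ and
\[
W=\{x\in\{0,1\}^N\colon x_N=1\text{ and }L_i(x)\equiv1\bmod n\text{ for all }i\in[1,s]\}.
\]
The given instance is solvable if and only if $W\ne\emptyset$. The complement $E$ of $W\cup\{0\}$ is the disjoint union of the following pointed cells of degree at most $N$:
\begin{itemize}
\item for $i\in[1,N-1]$, the cell given by $x_N=0$, $x_1=\ldots=x_{i-1}=0$, and $x_i=1$;
\item for $i\in[1,s]$ and $c\in[2,n]$, the cell given by $x_N=1$, $L_1\equiv\ldots\equiv L_{i-1}\equiv1$, and $L_i\equiv c$.
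\end{itemize}
By Lemma \ref{disjoint}, $E$ can be excluded at cost $N$. There are fewer than $2N$ cells, and the proofs of Lemmas \ref{and} and \ref{disjoint} use $O(N^2)$ variables and constraints for each of them. So the system can be written down in polynomial time. Lemma \ref{translate} with $H=\{0\}$ turns it into a sequence of length $r(n-1)$ over $C_n^r$ which is zero-sum free if and only if $W=\emptyset$.
\end{proof}

In rank two, the extremal sequences are described by a basis and a list of parameters, and these data form a certificate that is easy to check. Let $q\ge3$ be a prime power. Unless $\mathrm{NP}=\mathrm{coNP}$, Theorem \ref{conp} shows that the zero-sum free sequences of maximal length over the groups $C_q^r$ have no description by certificates that can be checked in time polynomial in $r$.

\end{document}
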